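\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathbf I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}(2;\mathbb C)}
\newcommand{\PSL}{\mathrm{PSL}(2;\mathbb C)}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{\bf Gram matrices and the adjoint torsion of all hyperbolic $3$-manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
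Wong and Yang expressed the adjoint twisted Reidemeister torsion of a hyperbolic Dehn filling of a fundamental shadow link complement through Gram matrices, for characters in the distinguished component. We remove the conditions on the component and on hyperbolicity, and determine exactly when the terms of the formula are defined. We then prove that every orientable hyperbolic $3$-manifold of finite volume has a presentation in which they are defined. We also compute the modulus of the torsion of a closed hyperbolic $3$-manifold from the edge lengths of a geometric triangulation.
\end{abstract}

\section{Introduction}

This paper expresses the \emph{adjoint twisted Reidemeister torsion} (see Section \ref{adrt}) of an arbitrary orientable hyperbolic $3$-manifold of finite volume in terms of Gram matrices.

By Costantino and Thurston \cite{CT}, every compact orientable $3$-manifold with empty or toroidal boundary is a Dehn filling of a \emph{fundamental shadow link complement} $M$. Wong and Yang \cite[Theorem 1.4]{WY} found a Gram matrix formula for the torsion of a hyperbolic filling, assuming that the character lies in the distinguished component of the character variety of $M$. For holonomy representations they deduce this assumption from \cite{HK} when the filling slopes are long. Such fillings contain short geodesics, so this route misses, for example, closed manifolds of large injectivity radius. They conjectured that the assumption is unnecessary \cite[Remark 1.5]{WY}, and it has been kept in later work such as \cite{PW,S}. They also predicted formulas in the edge lengths of geometric triangulations of cusped and of closed manifolds \cite[Remark 1.8]{WY}. Ming and Wu \cite{MW} recently obtained the cusped formula, together with a proof of the $1$-loop Conjecture of \cite{DG}.

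In Theorem \ref{main2} we prove a form of the Wong--Yang formula that holds on every component. Example \ref{ex} shows that the original form can be meaningless away from the distinguished component. Our main result, Theorem \ref{main3}, shows that this can always be avoided by choosing $M$ well, for every Zariski-dense representation whose torsion is defined. Theorem \ref{main4} gives the edge length formula for closed manifolds.

\subsection{Fundamental shadow link complements}

Let $M$ be a fundamental shadow link complement with $D$-blocks $D_1,\dots,D_d$, boundary tori $T_1,\dots,T_n$ and meridians $\bs m=(m_1,\dots,m_n)$. A representation $\rho:\pi_1(M)\to\PSL$ assigns to $D_k$ a $4\times4$ Gram matrix $\G_k$. Its diagonal entries are $1$, and the others are $-\cosh(u_{m_i}/2)$, for the logarithmic holonomies $u_{m_i}$ of the six meridians in $D_k$ (see Section \ref{fsl}). We call $\rho$ \emph{non-degenerate} if $\det\G_k\neq0$ for all $k$. A representation is \emph{admissible} if each boundary torus fixes exactly a one-dimensional subspace of the Lie algebra. This condition and \emph{regularity} are needed to define the torsion; the torsion of a non-regular representation is set to be $0$.

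\begin{theorem}\label{main1}
An admissible representation $\rho$ of $\pi_1(M)$ is $\bs m$-regular if and only if it is non-degenerate. For every admissible $\rho$,
\begin{equation}\label{f1}
\mathbb T_{(M,\bs m)}(\rho)=\pm2^{3d}\prod_{k=1}^d\sqrt{\det\G_k}.
\end{equation}
\end{theorem}

\begin{remark}
At $\bs m$-regular characters, (\ref{f1}) is \cite[Theorem 1.1]{WY}. The new point is that non-degeneracy implies regularity, so that (\ref{f1}) holds everywhere. Our proof does not deform $\rho$, and it allows parabolic meridians and reducible pairs of pants.
\end{remark}

\subsection{Hyperbolic $3$-manifolds}

Let $0\leqslant s\leqslant n$, and choose slopes $\bs\mu=(\mu_1,\dots,\mu_s)$ on $T_1,\dots,T_s$ and $\bs\nu=(\nu_{s+1},\dots,\nu_n)$ on the other tori. Write $\bs\alpha=\bs\mu\cup\bs\nu$. Let $M_{\bs\mu}$ be the Dehn filling along $\bs\mu$, hyperbolic or not, and let $\gamma_1,\dots,\gamma_s$ be the cores of the added solid tori.

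\begin{theorem}\label{main2}
Let $\rho_{\bs\mu}$ be an admissible representation of $\pi_1(M_{\bs\mu})$ with $\tr\rho_{\bs\mu}(\gamma_i)\neq\pm2$ for all $i$, and let $\rho$ be its restriction to $M$.
\begin{enumerate}[(1)]
\item If $\rho_{\bs\mu}$ is $\bs\nu$-regular, then $\det(\partial u_{\bs m}/\partial u_{\bs\alpha})$ is defined at $\rho$, and
\begin{equation}\label{f2}
\det\Big(\frac{\partial u_{\bs m}}{\partial u_{\bs\alpha}}\Big)\,\mathbb T_{(M_{\bs\mu},\bs\nu)}(\rho_{\bs\mu})=\pm2^{3d-2s}\prod_{k=1}^d\sqrt{\det\G_k}\prod_{i=1}^s\frac1{\sinh^2\frac{u_{\gamma_i}}2}.
\end{equation}
\item The determinant $\det(\partial u_{\bs\alpha}/\partial u_{\bs m})$ is defined at $\rho$ if and only if $\rho$ is non-degenerate. In that case it is nonzero if and only if $\rho_{\bs\mu}$ is $\bs\nu$-regular, and
\begin{equation}\label{f3}
\mathbb T_{(M_{\bs\mu},\bs\nu)}(\rho_{\bs\mu})=\pm2^{3d-2s}\det\Big(\frac{\partial u_{\bs\alpha}}{\partial u_{\bs m}}\Big)\prod_{k=1}^d\sqrt{\det\G_k}\prod_{i=1}^s\frac1{\sinh^2\frac{u_{\gamma_i}}2}.
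\end{equation}
\end{enumerate}
\end{theorem}

Equation (\ref{f3}) is the Wong--Yang formula. The condition on the cores says only that its last product is finite.

\begin{theorem}\label{main3}
Let $Y$ be a compact connected oriented $3$-manifold with empty or toroidal boundary, and let $\rho_Y:\pi_1(Y)\to\PSL$ be an admissible representation with Zariski-dense image. Then $Y$ is a Dehn filling $M_{\bs\mu}$ of a fundamental shadow link complement $M$ such that the restriction of $\rho_Y$ to $M$ is non-degenerate and $\tr\rho_Y(\gamma_i)\neq\pm2$ for all the cores.

In particular, for every orientable hyperbolic $3$-manifold of finite volume, closed or cusped, the torsion of the holonomy representation is given by (\ref{f3}) for a suitable $M$, with every factor finite and nonzero.
\end{theorem}

\begin{remark}
In \cite{WY} the distinguished component serves to write $\rho$ as a limit of $\bs m$-regular representations, and (\ref{f3}) is then read as a limit. In Example \ref{ex}, $M_{\bs\mu}$ is closed and hyperbolic and the torsion is defined, but all the $u_{m_i}$ vanish identically near $\rho$. So (\ref{f3}) has no meaning there even as a limit, and the conjecture of \cite[Remark 1.5]{WY} cannot hold as stated for all presentations and representations. We do not know whether such a failure can occur for a discrete faithful representation with loxodromic cores. By Theorem \ref{main3}, it is in any case removed by changing $M$.
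\end{remark}

\subsection{Triangulated closed hyperbolic $3$-manifolds}

Let $Y$ be a closed oriented hyperbolic $3$-manifold with holonomy representation $\rho$. Take a triangulation of $Y$ by geodesic tetrahedra $\Delta_1,\dots,\Delta_d$, with vertex set $V$ and edge set $E$. One is obtained, for instance, by subdividing a Dirichlet domain. Let $l_e$ be the edge lengths, and let $\mathrm G_k$ be the matrix of the hyperbolic cosines of the distances between the four vertices of $\Delta_k$. Regard the cone angles $\theta_e$ as functions of the lengths, and put $\mathcal J=(\partial\theta_e/\partial l_{e'})$. Let
$$\mathcal B:\bigoplus_{v\in V}T_vY\to\R^E$$
be the derivative of the edge lengths with respect to the positions of the vertices, written in orthonormal bases.

\begin{theorem}\label{main4}
The map $\mathcal B$ is injective, its image is the kernel of $\mathcal J$, and
$$\big|\Tor(Y;\Ad_\rho)\big|^2=\frac{|{\det}'\mathcal J|}{\det(\mathcal B^T\mathcal B)}\prod_{k=1}^d\sqrt{-\det\mathrm G_k}\prod_{e\in E}\frac1{\sinh^2l_e},$$
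where ${\det}'$ is the product of the nonzero eigenvalues.
\end{theorem}

\begin{remark}
The entries of $\mathcal B\mathcal B^T$ are sums of cosines of angles between edges, so the right hand side is a function of the edge lengths. These do not see the orientation of $Y$, whose reversal conjugates the torsion. The complex formed by $\mathcal B$, $\mathcal J$ and $\mathcal B^T$ is the hyperbolic analogue of the one that Korepanov \cite{K} used to construct invariants from Euclidean tetrahedra; see \cite{TW} for a spherical version. Theorem \ref{main4} identifies the corresponding hyperbolic invariant with a Reidemeister torsion.
\end{remark}

\subsection{Outline of the proof}

We view $\SL$ as the unit sphere in the space of $2\times2$ matrices. In Section \ref{TD}, one lemma on Gram matrices of unit vectors gives the torsion of the pairs of pants and of the $D$-blocks. Section \ref{TMV} treats the Mayer-Vietoris sequence, along the lines of \cite{WY}. Section \ref{braids} builds fundamental shadow link complements from closed braids, and provides a way to add a strand whose holonomy is as generic as we need. Section \ref{TT} applies the lemma of Section \ref{TD} to the simplices of a triangulation. The theorems are proved in Section \ref{proofs}.

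\section{Preliminaries}

\subsection{Reidemeister torsions}

Let $(C^*,d)$ be a finite cochain complex with bases $\mathbf c^q$, and let $\mathbf h^q$ be cocycles representing a basis of $H^q$. Choose $\mathbf b^q\subset C^q$ that $d$ maps bijectively to a basis of $dC^q$. The torsion is
$$\tau(C^*)=\pm\prod_q\big[d\mathbf b^{q-1}\sqcup\mathbf h^q\sqcup\mathbf b^q;\mathbf c^q\big]^{(-1)^q},$$
where the bracket is the determinant of the first basis with respect to the second. It equals the torsion of the dual chain complex with the dual bases, in the convention of \cite{WY}, and we pass freely between the two.

Shifting degrees by one inverts $\tau$. An exact sequence of free $\mathbb Z$-modules with integral bases has torsion $\pm1$. We will use Milnor's theorem \cite[Theorem 3.2]{M}: if $0\to C'\to C\to C''\to0$ is exact with compatible bases, and $\mathcal H$ is its based long exact sequence, then
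\begin{equation}\label{milnor}
\tau(C)=\pm\tau(C')\,\tau(C'')\,\tau(\mathcal H).
\end{equation}

\subsection{Gram matrices}\label{gram}

Let $\V$ be the space of complex $2\times2$ matrices, with the symmetric bilinear form $\langle A,B\rangle=\frac12\tr(A\operatorname{adj}B)$. Its unit vectors form $\SL$, which acts on both sides by isometries of determinant $1$. The subspace $\g=1^\perp$ is the Lie algebra, and there $\langle X,X'\rangle=-\frac12\tr(XX')$. We fix an orthonormal basis $\mathbf e_0=1,\mathbf e_1,\mathbf e_2,\mathbf e_3$ of quaternion units. Write $A^0$ for the traceless part of $A$, and $[x_1,\dots,x_4]$ for the determinant of four vectors. Then
$$[x_1,\dots,x_4]^2=\det\big(\langle x_i,x_j\rangle\big).$$

\begin{lemma}\label{delta}
For $a,b,c\in\SL$,
$$\pm4\,[1,a,ab,abc]=\tr(ac)-\tr(b^{-1}abc).$$
\end{lemma}

\begin{proof}
Multiplying by $(ab)^{-1}$ on the left and using $a^{-1}=\frac12\tr a-a^0$, we get $[1,a,ab,abc]=\pm[1,c^0,b^{-1},b^{-1}a^0]$. Write $b^{-1}=t+v$ with $v\in\g$, and let $\times$ be half the commutator. The last determinant is $\pm\langle c^0,v\times(ta^0+v\times a^0)\rangle$. The rotation formula for unit quaternions gives $b^{-1}a^0b-a^0=2v\times(ta^0+v\times a^0)$. Finally $\tr(ac)-\tr(b^{-1}abc)=2\langle c^0,b^{-1}a^0b-a^0\rangle$.
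\end{proof}

\subsection{Adjoint twisted Reidemeister torsions}\label{adrt}

We follow Porti \cite{P}. Let $Y$ be compact, connected and oriented, with boundary tori $T_i$, and let $\rho:\pi_1(Y)\to\PSL$. Homology and cohomology have coefficients in $\g$ twisted by $\Ad_\rho$, and are dual through $\langle\,,\rangle$. Cellular complexes are based using $\mathbf e_1,\mathbf e_2,\mathbf e_3$.

The representation is \emph{admissible} if each $H^0(T_i)$ is one-dimensional; let $\I_i$ span it. Let $\bs\alpha$ be a system of slopes $\alpha_i\subset T_i$. An admissible $\rho$ is \emph{$\bs\alpha$-regular} if $H^0(Y)=0$ and the classes $\I_i\otimes\alpha_i$ form a basis of $H_1(Y)$. By duality and $\chi(Y)=0$, the classes $\I_i\otimes[T_i]$ then form a basis of $H_2(Y)$, and the other groups vanish. The torsion with these bases is $\mathbb T_{(Y,\bs\alpha)}(\rho)$. It does not depend on the scale of the $\I_i$.

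For closed $Y$, regular means acyclic, and the torsion is also written $\Tor(Y;\Ad_\rho)$. The holonomy representation of a hyperbolic manifold of finite volume is Zariski-dense, admissible, and regular for every $\bs\alpha$; see \cite{P}.

Let $\rho$ be $\bs\alpha$-regular and let $\bs\beta$ be any system of slopes. Write $\I_i\otimes\beta_i=\sum_jJ_{ij}\,\I_j\otimes\alpha_j$, and set $\det(\partial u_{\bs\beta}/\partial u_{\bs\alpha})=\det J$. This is the usual Jacobian determinant of the logarithmic holonomies. Indeed, if $\I_i$ is conjugate to $\mathrm{diag}(1,-1)$, the derivative of $u_{\beta_i}$ along a cocycle $\zeta$ is $\tr(\I_i\zeta(\beta_i))$. Moreover $\det J$ is independent of the scale of the $\I_i$ and is continuous in $\rho$, so it also has the usual value at a cusp. We say that this determinant is \emph{defined} when $\rho$ is $\bs\alpha$-regular. Changing the basis of $H_1(Y)$ gives
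\begin{equation}\label{coc}
\mathbb T_{(Y,\bs\beta)}(\rho)=\pm\det\Big(\frac{\partial u_{\bs\beta}}{\partial u_{\bs\alpha}}\Big)\mathbb T_{(Y,\bs\alpha)}(\rho),
\end{equation}
where both sides vanish exactly when $\rho$ is not $\bs\beta$-regular.

The next lemma is Porti's surgery formula \cite[Theorem 4.1]{P}. We recall the proof, since we do not assume hyperbolicity.

\begin{lemma}\label{surgery}
In the setting of Theorem \ref{main2}, $\rho$ is admissible. It is $\bs\alpha$-regular if and only if $\rho_{\bs\mu}$ is $\bs\nu$-regular, and
$$\mathbb T_{(M_{\bs\mu},\bs\nu)}(\rho_{\bs\mu})=\pm\mathbb T_{(M,\bs\alpha)}(\rho)\prod_{i=1}^s\frac1{4\sinh^2\frac{u_{\gamma_i}}2}.$$
\end{lemma}

\begin{proof}
For $i\leqslant s$ the image of $\pi_1(T_i)$ is generated by the nontrivial element $\rho_{\bs\mu}(\gamma_i)$, so $\rho$ is admissible. Put $Y=M_{\bs\mu}$. Each solid torus adds one $2$-cell and one $3$-cell, with relative boundary map $\Ad_{\rho_{\bs\mu}}(\gamma_i)^{\pm1}-1$. It contributes one generator to each of $H_2(Y,M)$ and $H_3(Y,M)$, and their boundaries are $\I_i\otimes\mu_i$ and $\I_i\otimes[T_i]$. Its torsion is $\pm\big((e^{u_{\gamma_i}}-1)(e^{-u_{\gamma_i}}-1)\big)^{-1}$.

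We have $H^0(Y)=H^0(M)$, and $H_1(Y)$ is the quotient of $H_1(M)$ by the classes $\I_i\otimes\mu_i$. So regularity passes from $M$ to $Y$. If $\rho_{\bs\mu}$ is regular, then $H_2(Y)$ is spanned by classes on $\partial Y\subset M$. Hence $H_2(Y,M)$ injects into $H_1(M)$, and $\rho$ is regular. In the regular case the sequence of the pair splits into two short exact sequences with compatible bases, and (\ref{milnor}) gives the formula.
\end{proof}

\subsection{Fundamental shadow link complements}\label{fsl}

A \emph{$D$-block} is the double of a truncated tetrahedron along its hexagonal faces, with neighborhoods of the six edges removed. Equivalently, it is the exterior of the planar tetrahedral graph in $S^3$. Its boundary consists of four pairs of pants and six annuli. A \emph{fundamental shadow link complement} is a connected manifold $M$ obtained from $d$ blocks by identifying the $4d$ pairs of pants two by two, reversing orientation \cite{CT,WY}. We denote the resulting surfaces by $P_1,\dots,P_{2d}$. The annuli join into the tori $T_i$, and their cores are the meridians $m_i$. Filling along $\bs m$ gives $\#^{d+1}(S^2\times S^1)$, and $M$ is hyperbolic \cite{CT}.

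Let $\Theta_r$ be the graph with two vertices joined by edges $a_1,\dots,a_r$. A block collapses to $\Theta_4$, with edges dual to the hexagons. Its pairs of pants correspond to the four subgraphs $\Theta_3$, and its meridians to the loops $a_ia_j^{-1}$. Given a representation, lift the parallel transports along the edges of $\Theta_r$ to $g_1,\dots,g_r\in\SL$, and put $h_{ij}=g_ig_j^{-1}$. For the block $D_k$ we set
$$\G_k=\big(\langle g_i,g_j\rangle\big)=\big(\tfrac12\tr h_{ij}\big).$$
This is the Gram matrix of \cite[Section 4]{WY}, where logarithmic holonomies are normalized by $\tr h_{ij}=-2\cosh(u_{ij}/2)$. Its determinant does not depend on the choices. It is nonzero if and only if $g_1,\dots,g_4$ are linearly independent.

\section{Adjoint twisted Reidemeister torsion of the pairs of pants and the $D$-blocks}\label{TD}

In this section we prove the following.

\begin{proposition}\label{block}
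Let $r\in\{3,4\}$. The classes $h_{ij}^0\otimes(a_i-a_j)$, $i<j$, are linearly independent in $H_1(\Theta_r)$ if and only if $g_1,\dots,g_r$ are linearly independent. In that case $H_0(\Theta_r)=0$, these classes form a basis, and with this basis
$$\tau(\Theta_3)=\pm\tfrac18,\qquad\tau(\Theta_4)=\pm\tfrac18\,[g_1,g_2,g_3,g_4].$$
\end{proposition}

Up to normalization these values appear in \cite[Propositions 3.2 and 4.2]{WY}, and they correspond to the volume forms on character varieties of free groups in \cite{HP}. We will need the exact range of validity.

For unit vectors $x_1,\dots,x_r\in\V$, consider the complex in degrees $0,1,2$
$$K(x_1,\dots,x_r):\quad\mathfrak{so}(\V)\xrightarrow{\ \mathsf a\ }\bigoplus_{i=1}^rx_i^\perp\xrightarrow{\ \mathsf b\ }\C^{\binom r2},$$
where $\mathsf a(X)=(Xx_i)_i$ and $\mathsf b(y)_{ij}=\langle y_i,x_j\rangle+\langle x_i,y_j\rangle$. Thus $\mathsf b$ is the derivative of the Gram matrix. We give $\mathfrak{so}(\V)$ the basis of elementary skew-symmetric matrices, and each $x_i^\perp$ an orthonormal basis.

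\begin{lemma}\label{K}
If $x_1,\dots,x_r$ are linearly dependent, then $\mathsf b$ is not onto. If they are independent and $r=3$ or $4$, then $K$ is acyclic, with torsion $\pm1$ or $\pm[x_1,\dots,x_4]$ respectively.
\end{lemma}

\begin{proof}
A nontrivial relation $\sum t_ix_i=0$ has at least two nonzero coefficients. Since $\langle y_i,x_i\rangle=0$, it gives the nontrivial relation $\sum_{i<j}t_it_j\mathsf b(y)_{ij}=0$.

Let $r=4$ and $\Delta=[x_1,\dots,x_4]\neq0$. The map $y\mapsto(\langle x_i,y\rangle)_i$ on $\V$ has determinant $\pm\Delta$. Since $\langle x_j,x_j\rangle=1$, so does
\begin{equation}\label{col}
x_j^\perp\to\C^3,\qquad y\mapsto(\langle x_i,y\rangle)_{i\neq j}.
\end{equation}
Hence $y\mapsto N=(\langle x_i,y_j\rangle)$ identifies the middle term of $K$ with the $4\times4$ matrices with zero diagonal, with determinant $\pm\Delta^4$. In these coordinates $\mathsf b(N)_{ij}=N_{ij}+N_{ji}$. The map $\mathsf a$ becomes $X\mapsto(\langle x_i,Xx_j\rangle)$. It is the second exterior power of a map of determinant $\pm\Delta$, so it maps onto the skew-symmetric matrices with determinant $\pm\Delta^3$. Therefore $K$ is acyclic and $\tau=\pm\Delta^4/\Delta^3$.

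For $r=3$, choose a unit vector $x_4$ with $\Delta\neq0$. The kernel of the projection $K(x_1,\dots,x_4)\to K(x_1,x_2,x_3)$ is (\ref{col}) for $j=4$, placed in degrees $1$ and $2$. It is acyclic with torsion $\pm\Delta$, and (\ref{milnor}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
The cochain complex of $\Theta_r$ is
$$\g\oplus\g\to\g^r,\qquad(X,X')\mapsto(X-g_iX'g_i^{-1})_i.$$
Identify the $i$-th copy of $\g$ isometrically with $g_i^\perp$ by $Z_i\mapsto Z_ig_i$. Identify $(X,X')$ with the element $A\mapsto XA-AX'$ of $\mathfrak{so}(\V)$. The coboundary then becomes the map $\mathsf a$ of $K(g_1,\dots,g_r)$.

Left and right multiplication by $\mathbf e_1$ are the sum and the difference of the elementary rotations of the planes spanned by $\mathbf e_0,\mathbf e_1$ and by $\mathbf e_2,\mathbf e_3$. The same holds cyclically. So $\g\oplus\g\to\mathfrak{so}(\V)$ has determinant $\pm8$. Finally,
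$$\mathsf b(Zg)_{ij}=\tfrac12\tr(Z_ih_{ij})+\tfrac12\tr(Z_jh_{ij}^{-1})=-\langle Z_i-Z_j,h_{ij}^0\rangle.$$
Up to sign, $\mathsf b$ is thus evaluation on the given cycles. They are independent exactly when $\mathsf b$ is onto. The proposition now follows from Lemma \ref{K}, with $\tau(\Theta_r)=\pm\tau(K)/8$.
\end{proof}

\section{Reidemeister torsion of the Mayer-Vietoris sequence}\label{TMV}

Let $\rho$ be an admissible representation of $\pi_1(M)$. There is an exact sequence
\begin{equation}\label{ses}
0\to C^*(M)\to\bigoplus_kC^*(D_k)\to\bigoplus_jC^*(P_j)\to0.
\end{equation}
The last map is the difference of the restrictions from the two sides of $P_j$, which may lie in the same block. Let $\mathcal H$ be the long exact sequence. Each annulus of a block and each boundary circle of a $P_j$ lies on some $T_i$, and carries the class $\I_i\otimes m_i$. If $\rho(m_i)\neq1$, the fixed space of $\Ad_\rho(m_i)$ is a line, so
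\begin{equation}\label{kappa}
\rho(m_i)^0=\pm\kappa_i\I_i\quad\text{with}\quad\kappa_i\neq0.
\end{equation}
Up to sign, the classes of Proposition \ref{block} are then the classes $\kappa_i\I_i\otimes m_i$.

\begin{proposition}\label{MV}
The representation $\rho$ is $\bs m$-regular if and only if it is non-degenerate. In that case $\tau(\mathcal H)=\pm1$, for the bases dual to the classes $\I_i\otimes m_i$ and $\I_i\otimes[T_i]$.
\end{proposition}

\begin{proof}
Suppose $\rho$ is non-degenerate. Then the vectors $g_i$ of each block and of each pair of pants are independent. In particular no meridian has trivial image. By Proposition \ref{block}, $H^0(M)=0$ and $\mathcal H$ reduces to
$$0\to H^1(M)\to\bigoplus_kH^1(D_k)\to\bigoplus_jH^1(P_j)\to H^2(M)\to0.$$
Restrict to $T_i$ and pair with $\I_i$. This maps (\ref{ses}) to the untwisted Mayer-Vietoris sequences of the tori $T_i$, cut into annuli along circles. By Proposition \ref{block}, the two middle terms of $\mathcal H$ map isomorphically to the first cohomology of the annuli and of the circles.

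If $T_i$ consists of $n_i$ annuli, its part of the middle map is, up to signs, the coboundary $\C^{n_i}\to\C^{n_i}$ of an $n_i$-gon. Evaluation on $m_i$ identifies the kernel with $\C$, and evaluation on $[T_i]$ identifies the cokernel with $\C$. Hence $\rho$ is $\bs m$-regular. Moreover $\mathcal H$ is the complexification of a sum of exact sequences $0\to\mathbb Z\to\mathbb Z^{n_i}\to\mathbb Z^{n_i}\to\mathbb Z\to0$, so $\tau(\mathcal H)=\pm1$.

Conversely, suppose $\rho$ is $\bs m$-regular. Each $m_i$ lies in a block, so $H^1(M)\to\bigoplus H^1(D_k)$ is injective. As $H^0(M)=0$, exactness gives
$$\sum_j\dim H^0(P_j)=\sum_k\dim H^0(D_k).$$
On the other hand, $H^0(D_k)$ injects into $H^0$ of each of its four pairs of pants, and each $P_j$ has two sides. So the left sum is at least twice the right one, and both vanish.

If the vectors $g_1,g_2,g_3$ of some $P_j$ were dependent, then $1,h_{21},h_{31}$ would lie in the span of $1$ and a nonzero traceless matrix. That matrix would be invariant, contrary to $H^0(P_j)=0$. Thus Proposition \ref{block} applies to every $P_j$, and (\ref{kappa}) holds for all $i$.

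Let $\zeta\in H^1(D_k)$ vanish on the six classes $\I_i\otimes m_i$. It restricts to zero on the four pairs of pants. So $\zeta$, extended by zero on the other blocks, comes from a class in $H^1(M)$. That class vanishes on all the $\I_i\otimes m_i$, hence is zero, and $\zeta=0$. The six classes therefore span $H_1(D_k)$. This space has dimension $6$, because $H_0(D_k)=0$ and $\chi(D_k)=-2$. So they are independent, and $\det\G_k\neq0$ by Proposition \ref{block}.
\end{proof}

\section{Fundamental shadow link complements from closed braids}\label{braids}

In this section $Y$ and $\rho_Y$ are as in Theorem \ref{main3}, and $\Gamma$ is the image of $\rho_Y$. Elements of $\Gamma$ are lifted to $\SL$ when we take traces. Fixed points are taken on $\C\mathrm P^1$.

Call an element \emph{good} if it is diagonalizable and of infinite order. The traces of $\Gamma$ lie in a finitely generated field, which contains only finitely many numbers $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. Together with Zariski density this gives:
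\begin{enumerate}[(G1)]
\item an element of $\Gamma$ whose trace is outside a certain finite set is good;
\item a nonconstant regular function on $\SL$ takes infinitely many values on the lifts of $\Gamma$.
\end{enumerate}
For $X=\mathrm{diag}(\lambda,\lambda^{-1})$, $X'=\mathrm{diag}(\lambda',\lambda'^{-1})$ and $h\in\SL$, multiplying out gives
\begin{equation}\label{diag}
\tr(hXh^{-1}X')-\tr(XX')=h_{12}h_{21}(\lambda-\lambda^{-1})(\lambda'-\lambda'^{-1}),
\end{equation}
where $h_{12},h_{21}$ now denote matrix entries.

A \emph{braid presentation} of $Y$ is a braid word $\beta$, together with an identification of $Y$ with a Dehn filling of some of the boundary tori of the exterior of the closure $\widehat\beta\subset S^3$. The exterior of $\widehat\beta$ and its axis fibers over the circle, with fiber a disk with holes $F$. At each level of the diagram, the Wirtinger generators form a basis $(x_1,\dots,x_N)$ of $\pi_1(F)$. We read words from left to right, and the letter $\sigma_i$ changes the basis by the Hurwitz move
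$$(x_i,x_{i+1})\mapsto(x_{i+1},\,x_{i+1}^{-1}x_ix_{i+1}).$$
Bases related by such moves are called \emph{geometric}. The images of the $x_i$ in $\Gamma$ are the \emph{labels}; those at any one level generate $\Gamma$. By conjugating $\beta$ we can apply any Hurwitz moves to the initial labels. A presentation is \emph{clean} if no label is trivial and the core of each filling has trace different from $\pm2$. For the standard facts on braids and surgery used below, see \cite{PS}.

\begin{lemma}\label{add}
Let $\beta$ be a clean presentation whose initial labels $(C,\dots)$ begin with a good element, and let $k\neq0$. Add a strand numbered $0$. Then $\sigma_0^2\beta$ is a clean presentation of $Y$ with initial labels $(C^k,C,\dots)$.
\end{lemma}

\begin{proof}
The closure is $\widehat\beta\cup U$, where $U$ crosses the diagram only in one clasp. Moving $U$ underneath the diagram shrinks it to a small meridian circle of the first strand, and does not affect the Wirtinger generators of $\widehat\beta$. The longitude of $U$ is a meridian of that strand. Fill $U$ along the slope that equates its meridian with the $k$-th power of its longitude. A Rolfsen twist along the small disk bounded by $U$ identifies the result with the exterior of $\widehat\beta$. The twist is supported near this disk, so it preserves the labels and changes only the filling coefficient of one component. After adjusting that coefficient we recover $Y$, with the same old cores. The new core is the longitude of $U$, with image $C^{\pm1}$. The new label is $C^k\neq1$.
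\end{proof}

\begin{lemma}\label{start}
There is a clean presentation of $Y$ with initial labels $(A,B,\dots)$, such that $A$ and $AB$ are good and $A$ and $B$ have no common fixed point.
\end{lemma}

\begin{proof}
By (G1) and (G2) there is a knot $J\subset Y$ with good image. By admissibility, each boundary torus has a slope with nontrivial image. Fill these slopes and do an integral surgery on $J$. By the Lickorish--Wallace theorem, the resulting closed manifold contains a framed link $J_1\cup\dots\cup J_t$ on which surgery gives $S^3$. We may isotope this link into $Y\smallsetminus J$.

Sliding $J_i$ over $J$ does not change the result of the surgery. With a suitable band, it replaces $\rho_Y(J_i)$ by $\rho_Y(J_i)\,h\rho_Y(J)h^{-1}$ for any prescribed $h\in\Gamma$. If $\rho_Y(J_i)=1$, this element is good. Otherwise its trace is a nonconstant function of $h\in\SL$, because differences of conjugates of $\rho_Y(J)$ span $\g$. By (G1) and (G2) we can thus make every $J_i$ good.

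Reversing the surgeries presents $Y$ as a filling of a link exterior in $S^3$. Its cores are $J$ and the $J_i$. The meridians of the link are homotopic in $Y$ to these knots or to the chosen slopes. By Alexander's theorem the link is a closed braid. We obtain a clean presentation with a good label, and after Hurwitz moves the first label $B$ is good.

Apply Lemma \ref{add} with $k=1$ and then with $k=-1$. The initial labels become $(B^{-1},B,B,\dots)$, where those from the third on generate $\Gamma$. We now use a standard device. Hurwitz moves take $(g^{-1},g,x)$ both to $(x,g^{-1},g)$ and to $(x,x^{-1}g^{-1}x,x^{-1}gx)$. So the first two labels can be conjugated by any $h\in\Gamma$ without changing the rest. After doing so, move the first label to the last place by $\sigma_1\sigma_2\cdots$. The labels now begin with $(A,B)$, where $A=hBh^{-1}$.

Diagonalize $B$. The elements $A$ and $B$ have a common fixed point exactly when an entry of $h$ vanishes, that is, when $h_{12}h_{21}\in\{0,-1\}$. By (\ref{diag}) and (G1), $AB$ is good for all but finitely many values of $h_{12}h_{21}$. By (G2) a suitable $h$ exists.
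\end{proof}

Let $\mathcal P$ be a pants decomposition of $F$, and let $S$ be the four-holed sphere formed by the two pairs of pants adjacent to one of its curves. A \emph{move} replaces this curve $ab$ by the curve $bc$, where $(a,b,c)$ is a geometric basis of $\pi_1(S)$. The following construction is due to Agol \cite{A}.

\begin{lemma}\label{path}
Let $\Sigma$ be the mapping torus of $\phi:F\to F$, and let $\mathcal P_0,\dots,\mathcal P_d=\phi(\mathcal P_0)$ be a sequence of $d\geqslant1$ moves. Suppose no curve survives forever in the periodic extension of this sequence. Remove from $\Sigma$ the $d$ curves created by the moves, each in a fiber just after its move. The result is a fundamental shadow link complement with one block for each move. For a representation of $\pi_1(\Sigma)$, the block of the move $ab\to bc$ has $\det\G=[1,a,ab,abc]^2$.
\end{lemma}

\begin{proof}
Instead of a curve, remove its product with the time interval during which it survives; this does not change the complement. Around a move there remains $S\times[0,1]$, with $ab$ removed at the bottom and $bc$ at the top. This is the exterior of the planar tetrahedral graph, with two vertices at each end. Its six meridians are $a,b,c,abc,ab,bc$, which are the quotients of pairs of the elements $1,a,ab,abc$. The rest of the complement is a union of products of pairs of pants with intervals, since every pair of pants is eventually changed. These products only join the blocks to one another.
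\end{proof}

\section{Reidemeister torsion of a geometric triangulation}\label{TT}

We use the notation of Theorem \ref{main4}. Realize $\mathbb H^3$ as unit vectors in $\R^{1,3}$, so that $\langle x,x'\rangle=\cosh d(x,x')$ and $x^\perp=T_x\mathbb H^3$. Let $\mathfrak h=\mathfrak{so}(1,3)$, which is $\g$ viewed as a real Lie algebra. The complex $C^*(Y;\mathfrak h)$ is acyclic by Weil's rigidity theorem. The real determinant of a complex linear map is the squared modulus of its complex determinant, so
\begin{equation}\label{real}
|\tau(C^*(Y;\mathfrak h))|=|\Tor(Y;\Ad_\rho)|^2.
\end{equation}
The basis of $\mathfrak h$ is irrelevant here because $\chi(Y)=0$.

For each simplex $\sigma$ of the lifted triangulation of $\mathbb H^3$, let $K(\sigma)$ be the real version of the complex $K$ of its vertices. Evaluating infinitesimal isometries at vertices is also the starting point of \cite{MW}, for ideal vertices. Complexification changes orthonormal bases only by factors $\sqrt{-1}$. So by Lemma \ref{K}, $K(\sigma)$ is acyclic for tetrahedra and triangles, with $|\tau|=\sqrt{-\det\mathrm G_k}$ and $|\tau|=1$ respectively.

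For a vertex $v$, the only cohomology is the stabilizer $\mathfrak h_v$ in degree $0$. We identify it with $T_v\mathbb H^3$ by angular velocity, and then $|\tau|=1$.

For an edge $e$, the only cohomology is spanned by the unit speed rotation $r_e$ about $e$, and $|\tau|=1/\sinh l_e$. To see this, note that the three unit translations at one endpoint move it along an orthonormal frame. The two remaining rotations fix that endpoint and move the other one normally to $e$, each with speed $\sinh l_e$. A unit vector along $e$ has image $\pm\sinh l_e$ under $\mathsf b$. So the determinant in degree $1$ is $\pm\sinh^2l_e/\sinh l_e$.

Let $\mathcal A^{p,q}$ be the space of $\pi_1(Y)$-equivariant cochains that assign to each oriented dual $p$-cell $\sigma^*$ an element of $K^q(\sigma)$. If $\sigma'^*$ is a face of $\sigma^*$, then $\sigma\subset\sigma'$ and there is a projection $K(\sigma')\to K(\sigma)$. With these projections the cellular coboundary $\delta$ makes $\mathcal A^{*,*}$ a double complex. Let $\mathcal A$ be the total complex, with differential $\delta+(-1)^p(\mathsf a+\mathsf b)$.

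It has two subcomplexes. Put $\Lambda=\mathrm{diag}(\sinh l_e)$. The cochains with $p=0$ and $q\geqslant1$ whose component at a vertex or an edge does not depend on the tetrahedron form
$$\mathcal R:\quad\bigoplus_vT_vY\xrightarrow{\ \Lambda\mathcal B\ }\R^E\qquad\text{in degrees }1,2.$$
The cochains with $q=0$ and values in the stabilizers form
$$\mathcal S:\quad\R^E=\bigoplus_e\R r_e\xrightarrow{\ -\mathcal B^T\ }\bigoplus_v\mathfrak h_v\qquad\text{in degrees }2,3.$$
Here $r_e$ turns in the direction of $\partial e^*$. When $e^*$ is oriented as a face of $v^*$, the angular velocity of $r_e$ at $v$ is the unit vector pointing into $e$. This is minus the gradient of $l_e$, which explains the map $-\mathcal B^T$.

\begin{proposition}\label{RS}
The quotients $\mathcal A/\mathcal R$ and $\mathcal A/\mathcal S$ are acyclic, with
$$|\tau(\mathcal A/\mathcal R)|=|\Tor(Y;\Ad_\rho)|^2,\qquad|\tau(\mathcal A/\mathcal S)|=\prod_k\sqrt{-\det\mathrm G_k}\prod_e\frac1{\sinh l_e}.$$
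For every $\dot l\in\R^E$, the elements $\Lambda\dot l\in\mathcal R^2$ and $\mathcal J\dot l\in\mathcal S^2$ are cohomologous cocycles of $\mathcal A$.
\end{proposition}

\begin{proof}
Filter $\mathcal A/\mathcal R$ by $q$. The row $q=0$ is $C^*(Y;\mathfrak h)$. The row $q=1$ of $\mathcal A$ is the sum over $v\in V$ of the cochain complexes of the closed dual cell of a lift of $v$, with constant coefficients $T_vY$. The row $q=2$ is the analogous sum over $e\in E$, with coefficients $\R$. Modulo $\mathcal R$ these become reduced cochain complexes of balls. They are exact over $\mathbb Z$, so they have torsion $\pm1$. The first formula follows from (\ref{milnor}) and (\ref{real}).

Filter $\mathcal A/\mathcal S$ by $p$. Its columns are sums of the complexes $K(\sigma)/H^0(K(\sigma))$, shifted by $p=3-\dim\sigma$. These are acyclic, and tetrahedra and edges occur with even shifts. This gives the second formula.

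For the last assertion, choose $y\in\mathcal A^{0,1}$ with $\mathsf by=\Lambda\dot l$. So $y$ moves the vertices of each tetrahedron, changing its edge lengths at the rates $\dot l$. We have $\mathsf b\delta y=0$, so $\delta y=\mathsf aX$ for a unique $X\in\mathcal A^{1,0}$. Then $\mathsf a\delta X=0$, so $\delta X\in\mathcal S^2$. The total differential of $y+X$ is $\Lambda\dot l+\delta X$. It remains to show that $\delta X=-\mathcal J\dot l$.

Fix a lifted edge $e$. Let $t_1,\dots,t_p$ be the tetrahedra around it, in the order of $\partial e^*$, and let $z_i,z_{i+1}$ be the vertices of $t_i$ off $e$, with indices modulo $p$. Adding an infinitesimal isometry to $y(t_i)$ does not change $\delta X(e^*)$. We may therefore assume that every $y(t_i)$ fixes one endpoint of $e$ and moves the other along $e$, necessarily with speed $\dot l_e$. Then $X$ equals $\xi_ir_e$ on the dual edge from $t_{i-1}$ to $t_i$. If $\varphi$ is the angular coordinate about $e$, then
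$$\xi_i=d\varphi\big(y(t_i)_{z_i}\big)-d\varphi\big(y(t_{i-1})_{z_i}\big).$$
The dihedral angle of $t_i$ at $e$ varies at the rate $d\varphi(y(t_i)_{z_{i+1}})-d\varphi(y(t_i)_{z_i})$. Summing over $i$ gives $\sum\xi_i=-(\mathcal J\dot l)_e$.
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2}, \ref{main3} and \ref{main4}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
The first statement is part of Proposition \ref{MV}. If $\rho$ is degenerate, both sides of (\ref{f1}) vanish. Otherwise, (\ref{milnor}), (\ref{ses}) and Proposition \ref{MV} give
$$\mathbb T_{(M,\bs m)}(\rho)=\pm\prod_k\tau(D_k)\Big/\prod_j\tau(P_j),$$
with the bases $\I_i\otimes m_i$. Passing to the bases of Proposition \ref{block} does not change this quotient. Indeed, by (\ref{kappa}) each annulus and each circle on $T_i$ contributes the same factor $\kappa_i$, and $T_i$ has as many annuli as circles. So the quotient is $\pm8^{2d}\prod_k\frac18\sqrt{\det\G_k}$.
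\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (1), $\rho$ is $\bs\alpha$-regular by Lemma \ref{surgery}. By (\ref{coc}), $\mathbb T_{(M,\bs m)}=\pm\det(\partial u_{\bs m}/\partial u_{\bs\alpha})\,\mathbb T_{(M,\bs\alpha)}$ at $\rho$, whether or not $\rho$ is $\bs m$-regular. Now apply Theorem \ref{main1} and Lemma \ref{surgery}.

For (2), the first assertion is the regularity criterion of Theorem \ref{main1}. The rest follows from (\ref{coc}) with the roles of $\bs m$ and $\bs\alpha$ exchanged, together with (\ref{f1}) and Lemma \ref{surgery}.
\end{proof}

\begin{example}\label{ex}
Let $M$ be the double of a $D$-block along its four pairs of pants, so that $d=2$ and $n=6$. It is the exterior of a link $L$ in $W=\#^3(S^2\times S^1)$. The graph dual to the four doubling spheres is $\Theta_4$. It carries $\pi_1(W)$, and the components of $L$ represent the six loops $a_ia_j^{-1}$.

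Let $q$ be a large integer, and choose $g_1,\dots,g_4\in\SL$ with $\langle g_i,g_j\rangle=-\cos(\pi/q)$ for $i\neq j$. This is possible, and the $g_i$ are independent, because the prescribed Gram matrix is nonsingular. They define an irreducible representation $\rho$ of $\pi_1(W)$ in which the longitudes $\ell_i$ of $L$ have order $q$. Put $\mu_i=m_i+q\ell_i$. For large $q$ the manifold $M_{\bs\mu}$ is closed and hyperbolic, by Thurston's Dehn filling theorem. The restriction of $\rho$ to $M$ extends over $M_{\bs\mu}$, and the cores $\ell_i$ have trace different from $\pm2$.

By Proposition \ref{block}, the restriction $H^1(W)\to H^1(L)$ is an isomorphism. By Poincar\'e duality this is the map $H_2(W)\to H_2(W,M)$. As $H_1(W,M)=0$, it follows that $H_1(M)\cong H_1(W)$. Thus $\I_i\otimes m_i=0$, and the classes $\I_i\otimes\mu_i=q\,\I_i\otimes\ell_i$ form a basis of $H_1(M)$. By Lemma \ref{surgery}, the torsion of $M_{\bs\mu}$ is defined.

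The representation variety of the free group $\pi_1(W)$ is smooth and is contained in that of $\pi_1(M)$. Since $H^1(W)\cong H^1(M)$, the two have the same Zariski tangent space at $\rho$, so they coincide near $\rho$. Hence all the meridians are trivial in every nearby representation. Equation (\ref{f2}) reads $0=0$, and the Jacobian in (\ref{f3}) is defined nowhere near $\rho$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main3}]
We add one strand to a braid presentation, with a label chosen to make all the blocks non-degenerate at once. High powers of Dehn twists are used in a similar spirit in \cite{GKM,DLS}, to adapt a single pants decomposition of a surface to a representation. Here we need a whole closed path of decompositions.

\medskip\noindent\emph{Step 1: the braid.} Take $\beta$, on $N$ strands, and $A,B$ from Lemma \ref{start}, and put $w=AB$. Then $w$ has no fixed point in common with $A$. By inserting words $\sigma_i\sigma_i^{-1}$, we may assume that each of $\sigma_1,\dots,\sigma_{N-1}$ occurs in $\beta$.

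For each letter $\sigma_i^{\pm1}$ of $\beta$, consider the labels just before it if it is positive, and just after it if it is negative. Let $y$ be the product of the first $i-1$ of them, and let $X,X'$ be the next two. No label is trivial, so the fixed points of all the elements $yXy^{-1}$ and $X'$ form a finite set $\Omega$. Since $w$ is good, the fixed points of $A$ have infinite $\langle w\rangle$-orbits. We can therefore fix $j\geqslant1$ such that
$$C=w^{-j}Aw^j$$
has no fixed point in $\Omega$. Put $B'=w^{-j}Bw^j$. Then $C$ is good and has no fixed point in common with $B'$.

The word $\sigma_1^{2j}$ takes the labels $(A,B)$ to $(C,B')$. Apply Lemma \ref{add} to $\sigma_1^{-2j}\beta\sigma_1^{2j}$ and conjugate back. For every $k\neq0$ we get a clean presentation
$$\beta'=\sigma_1^{2j}\,\sigma_0^2\,\sigma_1^{-2j}\,\beta$$
with initial labels $(C^k,A,B,\dots)$. Along the final subword $\beta$, strand $0$ has label $C^k$ and the other strands have their old labels.

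\medskip\noindent\emph{Step 2: the path.} For a geometric basis $(x_0,\dots,x_N)$, let $\mathcal P$ be the pants decomposition with curves $x_0\cdots x_i$, $1\leqslant i\leqslant N-1$. Let $\mathcal Q$ be obtained from it by replacing $x_0x_1$ with $x_1x_2$. The letters $\sigma_1^{\pm1}$ do not change $\mathcal Q$.

Start with $\mathcal P$ and move to $\mathcal Q$. Follow $\mathcal Q$ through $\sigma_1^{2j}\sigma_0^2\sigma_1^{-2j}$, move back to $\mathcal P$, and follow $\mathcal P$ through $\beta$. The last decomposition is identified with the first by the monodromy. Every curve of $\mathcal P$ is changed along $\beta$, so Lemma \ref{path} applies to the exterior of $\widehat{\beta'}$ and its axis. It gives a fundamental shadow link complement $M$ of which $Y$ is a filling. We now describe the moves and check their blocks.

\medskip\noindent(i) The two moves between $\mathcal P$ and $\mathcal Q$ have $(a,b,c)=(x_0,x_1,x_2)$, with labels $(C^k,A,B)$. The determinant is $\pm[C^{-k},1,A,w]$. It is nonzero if and only if $C^0,A^0,w^0$ are independent. Take $w=\mathrm{diag}(\omega,\omega^{-1})$. The off-diagonal parts of $A$ and $C$ then have determinant $\pm A_{12}A_{21}(\omega^{2j}-\omega^{-2j})$. This is nonzero, since $w$ is good and has no fixed point in common with $A$.

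\medskip\noindent(ii) A letter $\sigma_0$ changes the curve $x_1x_2$ of $\mathcal Q$ to $x_0'x_2$, where $x_0'=x_1^{-1}x_0x_1$. This is the move with $(a,b,c)=(x_1,x_2,x_2^{-1}x_0'x_2)$. For both letters $\sigma_0$, the label of $x_2$ is $B'$, and those of $x_1$ and $x_0'$ are $C$ and $C^k$ in some order. Take $C=\mathrm{diag}(\lambda,\lambda^{-1})$. By Lemma \ref{delta} and (\ref{diag}), four times the determinant is
$$\pm B'_{12}B'_{21}(\lambda-\lambda^{-1})(\lambda^k-\lambda^{-k})\neq0.$$

\medskip\noindent(iii) A letter $\sigma_i$ of $\beta$ changes the curve $zx_i$ of $\mathcal P$ to $zx_{i+1}$, where $z=x_0\cdots x_{i-1}$. This is the move with $(a,b,c)=(zx_iz^{-1},z,x_{i+1})$, and a letter $\sigma_i^{-1}$ gives the reverse of such a move. The label of $z$ is $C^ky$. Put $X''=yXy^{-1}$. By Lemma \ref{delta}, four times the determinant is, up to sign,
$$\tr(C^kX''C^{-k}X')-\tr(XX')=X''_{12}X'_{21}\lambda^{2k}+X''_{21}X'_{12}\lambda^{-2k}+c_0,$$
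where $c_0$ does not depend on $k$. The off-diagonal entries here are nonzero, because $C$ has no fixed point in $\Omega$. Since $\lambda$ is not a root of unity, the expression vanishes for only finitely many $k$.

\medskip\noindent\emph{Step 3: the cores.} The cores of the filling of $M$ are those of the clean presentation $\beta'$, the removed curves, and the braid axis, which is homotopic to $x_0\cdots x_N$. The removed curves and the axis have image conjugate to $w$ or to an element $C^kg$, where $g$ ranges over a finite set independent of $k$. The element $w$ is good. The trace $\tr(C^kg)=g_{11}\lambda^k+g_{22}\lambda^{-k}$ equals $\pm2$ for only finitely many $k$.

Hence for all but finitely many $k$ the restriction of $\rho_Y$ to $M$ is non-degenerate, and no core has trace $\pm2$. This proves the first assertion. The second follows from Theorem \ref{main2}(2), because holonomy representations are Zariski-dense and regular.
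\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By Proposition \ref{RS}, both $\mathcal R$ and $\mathcal S$ have the same cohomology as $\mathcal A$. So $H^1(\mathcal R)=H^1(\mathcal S)=0$, and $\mathcal B$ is injective. Put $U=\ker\mathcal B^T=(\operatorname{im}\mathcal B)^\perp$. The isomorphism $H^2(\mathcal R)\cong H^2(\mathcal S)$ says that $\mathcal J$ induces an isomorphism $\R^E/\operatorname{im}\mathcal B\to U$. Thus $\ker\mathcal J=\operatorname{im}\mathcal B$ and ${\det}'\mathcal J=\det(\mathcal J|_U)$.

Let $\mathbf u$ be an orthonormal basis of $U$. The basis $\Lambda\mathbf u$ of $H^2(\mathcal R)$ corresponds to the basis $\mathcal J\mathbf u$ of $H^2(\mathcal S)$. With these bases,
$$|\tau(\mathcal R)|=\big|\det(\Lambda\mathcal B,\Lambda\mathbf u)\big|=\sqrt{\det(\mathcal B^T\mathcal B)}\,\prod_e\sinh l_e,$$
$$|\tau(\mathcal S)|=\frac{|\det(\mathcal J\mathbf u,\mathcal B)|}{\det(\mathcal B^T\mathcal B)}=\frac{|{\det}'\mathcal J|}{\sqrt{\det(\mathcal B^T\mathcal B)}}.$$
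By (\ref{milnor}), $|\tau(\mathcal R)\,\tau(\mathcal A/\mathcal R)|=|\tau(\mathcal A)|=|\tau(\mathcal S)\,\tau(\mathcal A/\mathcal S)|$. Substituting the values from Proposition \ref{RS} gives the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} I. Agol, {\em Small $3$-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

\bibitem{CT} F. Costantino and D. Thurston, {\em $3$-manifolds efficiently bound $4$-manifolds}, J. Topol. 1 (2008), 703--745.

\bibitem{DLS} R. Detcherry, T. Le Fils and R. Santharoubane, {\em Compatible pants decompositions for $\mathrm{SL}_2(\mathbb C)$-representations of surface groups}, arXiv:2210.09854.

\bibitem{DG} T. Dimofte and S. Garoufalidis, {\em The quantum content of the gluing equations}, Geom. Topol. 17 (2013), 1253--1315.

\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, {\em The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. (2) 151 (2000), 625--704.

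\bibitem{HP} M. Heusener and J. Porti, {\em Holomorphic volume forms on representation varieties of surfaces with boundary}, Ann. H. Lebesgue 3 (2020), 341--380.

\bibitem{HK} C. Hodgson and S. Kerckhoff, {\em Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. (2) 162 (2005), 367--421.

\bibitem{K} I. Korepanov, {\em Euclidean $4$-simplices and invariants of four-dimensional manifolds: II. An algebraic complex and moves $2\leftrightarrow4$}, arXiv:math/0211166, Section 2.

\bibitem{M} J. Milnor, {\em Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem{MW} S. Ming and B. Wu, {\em Adjoint Reidemeister torsion from hyperbolic gluing equations}, arXiv:2609.29299.

\bibitem{PW} T. Pandey and K. H. Wong, {\em Geometry of fundamental shadow link complements and applications to the 1-loop conjecture}, arXiv:2308.06643.

\bibitem{P} J. Porti, {\em Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. 128 (1997), no. 612.

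\bibitem{PS} V. Prasolov and A. Sossinsky, {\em Knots, links, braids and $3$-manifolds}, Transl. Math. Monogr. 154, Amer. Math. Soc., 1997.

\bibitem{S} C. Shen, {\em The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

\bibitem{TW} Y. Taylor and C. Woodward, {\em Spherical tetrahedra and invariants of $3$-manifolds}, arXiv:math/0406228.

\bibitem{WY} K. H. Wong and T. Yang, {\em Adjoint twisted Reidemeister torsion and Gram matrices}, arXiv:2103.04254.

\end{thebibliography}

\end{document}
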